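\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\text{Tr}}
\begin{document}
\title{Off-diagonal mixed state geometric phases have no common nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the off-diagonal mixed state geometric phases
[Phys. Rev. Lett. {\bf 90}, 050403 (2003)] are never all undefined,
for any dimension $N$, any nondegenerate spectrum, and any parallel
transporting evolution. The lowest order that exists is found exactly.
It is independent of the spectrum and is either at most $N/2$ or equal
to $N$. For generic spectra, the phases and visibilities of a single
cyclic set of states determine the evolution operator up to gauge.
When the eigenvalue ratios are bounded, some visibility in this set is
at least of order $1/N$, whereas for pure states all visibilities can
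be exponentially small. The bound is attained in the limit of maximal
mixing.
\end{abstract}
\maketitle

Berry's adiabatic phase \cite{berry84} and its nonadiabatic counterpart
\cite{aharonov87} belong to closed paths in state space. For open paths
\cite{samuel88} the phase is read off from the overlap of the two end
states, and it is lost when this overlap vanishes. Manini and Pistolesi
\cite{manini00} showed that phase information can then be recovered by
following several orthogonal states together. Their off-diagonal phases
were related to Bargmann invariants by Mukunda {\it et al.}
\cite{mukunda02} and observed with neutrons by Hasegawa {\it et al.}
\cite{hasegawa01}.

Geometric phases of mixed states have been defined through purification
\cite{uhlmann86} and through interferometry \cite{sjoqvist00}. To deal
with the nodal points of the interferometric phase, Filipp and
Sj\"oqvist \cite{filipp03a,filipp03b} introduced a hierarchy of
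off-diagonal mixed state phases of orders $l\leq N$. They proved that
the nodes of orders one and two never coincide for a qubit, and in
higher dimensions they analyzed unitarities that permute the
eigenstates. Tong {\it et al.} \cite{tong05} found that for $N>2$ the
two lowest orders of a pair of pseudopure states can fail together, so
that higher orders must be tried. Existence results are known for two
other hierarchies: Kult {\it et al.} \cite{kult07} obtained one for
holonomies of orthogonal subspaces, which covers pure states, and
Andersson and Heydari \cite{andersson13} obtained one for their higher
order phases in cyclic evolution. Whether the hierarchy of
\cite{filipp03a} always contains a well-defined phase has, to our
knowledge, remained open beyond the qubit.

In this Letter, we show that it does, and we identify the lowest order
at which the phase appears. We then restrict attention to the cyclic
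set of states used in \cite{filipp03a}. We show that this set
generically determines all gauge invariant information in the evolution
operator, and we derive a lower bound on its largest visibility that
holds for every evolution.

Let $\ket{\psi_a}$, $a=0,\ldots,N-1$, $N\geq2$, be an orthonormal
basis, and let $U$ be the end point of a unitary path that starts at
the identity and parallel transports each $\ket{\psi_a}$. The possible
$U$ fill SU($N$), since the off-diagonal generators generate its Lie
algebra. Let $\lambda_0,\ldots,\lambda_{N-1}$ be a nondegenerate
spectrum, meaning that its nonzero eigenvalues are simple. Each
permutation $\pi$ of the labels gives a parallel transported state
\begin{equation}
\rho_\pi=\sum_a\lambda_{\pi(a)}\ket{\psi_a}\bra{\psi_a}.
\label{eq:states}
\end{equation}
Two such states are quasi-orthogonal in the sense of \cite{filipp03a}
if $\pi(a)\neq\pi'(a)$ for all $a$. The phase factor of order $l\leq N$
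of mutually quasi-orthogonal states is $\gamma^{(l)}=T/|T|$, where
\begin{equation}
T=\Tr\big(U\rho_{\pi_0}^{1/l}\,U\rho_{\pi_1}^{1/l}\cdots
U\rho_{\pi_{l-1}}^{1/l}\big).
\label{eq:T}
\end{equation}
We call $|T|$ the visibility. The phase is defined when $T\neq0$. The
cyclic set consists of the $N$ mutually quasi-orthogonal states
\begin{equation}
\rho_j=\sum_a\lambda_{a-j}\ket{\psi_a}\bra{\psi_a},
\label{eq:cyclic}
\end{equation}
with indexes taken modulo $N$.

Write $U_{ac}=\bra{\psi_a}U\ket{\psi_c}$ and assign to each closed
sequence of labels the amplitude
\begin{equation}
w(a_0,\ldots,a_{l-1})=U_{a_0a_1}U_{a_1a_2}\cdots U_{a_{l-1}a_0}.
\end{equation}
For distinct labels, its argument is the pure state phase of
\cite{manini00}. If a label is repeated, $w$ is a product of two
amplitudes of shorter sequences. Equation (\ref{eq:T}) is the value of
the multilinear form
\begin{equation}
F(v_0,\ldots,v_{l-1})=\sum_{a_0,\ldots,a_{l-1}}
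w(a_0,\ldots,a_{l-1})\prod_i v_i(a_i)
\label{eq:F}
\end{equation}
at $v_i(a)=\lambda_{\pi_i(a)}^{1/l}$. A mixed state trace is thus a sum
of amplitudes that may cancel. Moreover, the weights change with $l$,
so traces of different orders cannot simply be combined through the
characteristic polynomial of $U$.

Let $g$ be the least length of a sequence with $w\neq0$, i.e., the
girth of the directed graph of $U$. The expansion of $\det U$ has a
nonzero term, so $g\leq N$. Our main result is the following.

{\it (A) For every $N$, every nondegenerate spectrum, and every $U$,
the lowest order at which some mutually quasi-orthogonal states of the
form (\ref{eq:states}) have a well-defined phase is exactly $g$. Either
$g\leq N/2$, or $g=N$ and $U$ permutes the basis states in a single
cycle. All these values of $g$ occur.}

We begin with the values of $g$. Fix a shortest sequence
$(a_0,\ldots,a_{g-1})$ with amplitude $w_*\neq0$. Its labels are
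distinct. The submatrix of $U$ on these labels has no nonzero elements
besides the factors of $w_*$, since any other would close a shorter
sequence. If $g=N$, then $U$ is therefore a cyclic permutation up to
phases. If $g<N$, the principal minor on these labels is $\pm w_*$. By
Jacobi's identity \cite{horn13}, this minor equals $\det U$ times the
complementary principal minor of $U^{-1}=U^\dagger$. The complementary
principal minor of $U$ is then nonzero, and its expansion contains a
nonzero amplitude of length at most $N-g$. Hence $g\leq N-g$.
Conversely, each $g\leq N/2$ is realized by the direct sum of two
cyclic shifts of lengths $g$ and $N-g$, and $g=N$ by a single shift. An
overall phase makes the determinant unity.

All traces of order $l<g$ vanish by Eq.~(\ref{eq:F}), so it remains to
find a nonzero trace of order $g$. For pure states, $w_*$ itself is
such a trace. For $g=N$, every nonzero amplitude of length $N$ equals
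$w_*$ and no cancellation can occur, as noted in \cite{filipp03b}. It
then suffices to take as the $i$th state the member of the cyclic set
that has its largest eigenvalue at $a_i$.

Now let $g\leq N/2$ and let the rank be at least two. The idea is to
construct two alternatives for each of the $g$ states, such that all
$2^g$ combinations are mutually quasi-orthogonal, and to isolate $w_*$
by taking differences. The family (\ref{eq:states}) is unchanged by
relabeling eigenvalues or basis states. We may therefore assume that
$\lambda_0>0$ and, if $g\geq2$, that $\lambda_2>0$. Nondegeneracy gives
$\lambda_0\neq\lambda_1$ and, if $g\geq2$, $\lambda_2\neq\lambda_3$. We
label the basis so that
\begin{equation}
a_{2k}=4k+2,\quad a_{2k+1}=4k+3,\quad 0\leq k<\lfloor g/2\rfloor ,
\end{equation}
and, for odd $g$, so that $a_{g-1}=2g-2$. For $i=0,\ldots,g-1$, put
$m_i=i+1$ if $i$ is even and $i<g-1$, and $m_i=i$ otherwise. Define
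\begin{equation}
\pi_i(c)=c-2i \pmod N ,
\end{equation}
and obtain $\pi_i'$ from $\pi_i$ by interchanging its values at
$c=2m_i$ and $c=2m_i+1$.

At an even label $c$, both $\pi_i$ and $\pi_i'$ take values in
$\{c-2i,c-2i+1\}$. At an odd label they take values in
$\{c-2i,c-2i-1\}$. Since $2g\leq N$, these pairs are disjoint modulo
$N$ for different $i$. Every choice between $\pi_i$ and $\pi_i'$
therefore yields $g$ mutually quasi-orthogonal states. The interchanged
eigenvalues are $\lambda_0,\lambda_1$ or $\lambda_2,\lambda_3$, so the
corresponding weights in Eq.~(\ref{eq:F}) satisfy
\begin{equation}
v_i-v_i'=\delta_i f_i,\qquad f_i=e_{2m_i}-e_{2m_i+1},
\end{equation}
where $\delta_i\neq0$ and the $e_c$ are the coordinate vectors.

Suppose that all traces of order $g$ vanish. Multilinearity gives
\begin{eqnarray}
F(f_0,\ldots,f_{g-2},f_{g-1})&=&0, \label{eq:diff1}\\
F(f_0,\ldots,f_{g-2},v_{g-1})&=&0. \label{eq:diff2}
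\end{eqnarray}
Only sequences of distinct labels contribute to these sums. The
positions $2k$ and $2k+1$ must thus be filled by $a_{2k}$ and
$a_{2k+1}$, in this or in the reverse order. For $g\geq3$ the reverse
order contributes nothing, since $U_{a_{2k+1}a_{2k}}\neq0$ would imply
$g\leq2$. Hence the left-hand side of Eq.~(\ref{eq:diff1}) is $\pm w_*$
for even $g\geq4$. For $g=2$ the two orders add up to $-2w_*$. In both
cases we have a contradiction.

For odd $g$, including $g=1$, Eq.~(\ref{eq:diff1}) states that
$w(a_0,\ldots,a_{g-2},c)=w_*$, where $c$ is the basis state labeled
$2g-1$. This label may be given to any basis state outside the
sequence, so the equality holds for all of them. Equation
(\ref{eq:diff2}) then becomes
\begin{equation}
w_*\sum_{c\notin\{a_0,\ldots,a_{g-2}\}}v_{g-1}(c)=0 .
\end{equation}
The terms of the sum are nonnegative, and the one with $c=a_{g-1}$ is
$\lambda_0^{1/g}>0$. This contradiction completes the proof of (A).

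Mixing therefore never changes the order at which phase information
first appears. For $N=2$ we recover the absence of common nodes found
in \cite{filipp03a}. For $N=3$ the second order is never needed: if all
first order phases are undefined, $U$ must be a full permutation. For
$N=4$ and $N=5$ the two lowest orders suffice for every evolution other
than a full permutation.

Result (A) uses the freedom, allowed by the definition
\cite{filipp03a,filipp03b}, to choose the quasi-orthogonal states. Let
us now keep the cyclic set (\ref{eq:cyclic}) fixed. We embed a given
nondegenerate spectrum in the thermal family
$\lambda_k(\beta)=\lambda_k^\beta/\sum_n\lambda_n^\beta$, $\beta>0$.

{\it (B) For all $\beta$ outside a finite set that does not depend on
$U$, the lowest well-defined order in the cyclic set is $g$, and the
traces of this set determine $U$ up to a gauge transformation
$U\rightarrow WUW^\dagger$ with $W$ diagonal and unitary.}

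To see this, introduce for each $l\leq N$ the square matrix
\begin{equation}
M_l(\mathbf j,\mathbf a)=\prod_i\lambda_{a_i-j_i}(\beta)^{1/l},
\end{equation}
where $\mathbf j$ and $\mathbf a$ run over ordered $l$-tuples of
distinct labels. After division by the largest eigenvalue, $M_l$ tends
to a permutation matrix as $\beta\rightarrow\infty$. The determinant of
this rescaled matrix is thus a finite real sum of exponentials in
$\beta$ that does not vanish identically, and it has finitely many
zeros. We exclude these zeros for all $l\leq N$. By Eq.~(\ref{eq:F}),
\begin{equation}
T_{\mathbf j}=\sum_{\mathbf a}M_l(\mathbf j,\mathbf a)w(\mathbf a)
+P_{\mathbf j},
\end{equation}
where $P_{\mathbf j}$ comes from sequences with a repeated label and is
a polynomial in shorter amplitudes. At $l=g$ we have $P_{\mathbf j}=0$,
so some $T_{\mathbf j}$ is nonzero. Inverting $M_1,\ldots,M_N$ in turn
gives all the amplitudes.

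The last step is the standard reconstruction of a matrix from its
cyclic products \cite{engel73}. The matrix $|U_{ac}|^2$ is doubly
stochastic and hence a convex combination of permutation matrices
\cite{horn13}. Every nonzero element of $U$ is therefore a factor of a
nonzero amplitude. If $U'$ has the same amplitudes as $U$, it has the
same zero elements, and the ratios $U'_{ac}/U_{ac}$ multiply to unity
around every closed sequence of nonzero elements. Each component of the
graph is strongly connected, so these ratios have the form $d_a/d_c$,
i.e., $U'=DUD^{-1}$ with $D$ diagonal. Unitarity of $U'$ implies that
$D^\dagger D$ commutes with $U$. We may then take $W=D|D|^{-1}$, which
proves (B).

The exceptional temperatures cannot be dropped. For $N=4$, the spectrum
$(0.4,0.3,0.1,0.2)$ and $U=\text{diag}(1,-1,1,-1)$ make all first order
traces of the cyclic set vanish, although $g=1$. The second order
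traces are positive in this example.

A phase is useful only if its visibility is not too small. Let $V(U)$
be the largest visibility in the cyclic set, over all orders $l\leq N$.
For pure states it can be exponentially small. Take $N$ even, group the
basis states into $N/2$ pairs, and let $U$ map each pair to the next,
cyclically, by a balanced beam splitter. Every nonzero amplitude then
contains at least $N/2$ factors of modulus $2^{-1/2}$, so that
$V(U)\leq2^{-N/4}$. Strongly mixed states behave differently.

{\it (C) For a spectrum of full rank in any ordering, put
$\kappa=\lambda_{\max}/\lambda_{\min}$, $\mu=2(\sqrt\kappa-1)$, and
$G=(\lambda_0\cdots\lambda_{N-1})^{1/N}\geq1/(\kappa N)$. Then, for
every $U$,}
\begin{equation}
V(U)\geq(1-4\epsilon)\,G,\qquad
\epsilon=\mu^2\sqrt{\frac{1+\ln N}{N}} .
\label{eq:bound}
\end{equation}

At fixed $N$, the right-hand side tends to $1/N$ as
$\kappa\rightarrow1$. This limit is attained. If the eigenvalues of $U$
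are, up to a common phase, the $N$ nontrivial $(N+1)$th roots of unity,
then $|\Tr\,U^l|=1$ for $1\leq l\leq N$ and $V(U)\rightarrow1/N$. At
fixed $\kappa$, $\epsilon\rightarrow0$ as $N\rightarrow\infty$. The
worst-case visibility over all $U$ and all spectra with ratio at most a
given $\kappa>1$ is therefore of exact order $1/N$. Furthermore, the
cyclic set has no common node whenever $\epsilon<1/4$, even at the
exceptional temperatures of (B).

To prove (C), we compare the mean trace of order $l$ with the power sum
$s_l=\Tr\,U^l$, whose size is controlled by Tur\'an's power sum theory
\cite{turan84}. We may assume that $\epsilon<1/4$. Let
$x_l=N^{-1}\sum_k\lambda_k^{1/l}$, so that $x_l^l\geq G$, and let $t_l$
be the mean of $T_{\mathbf j}/x_l^l$ over all ordered $l$-tuples of
distinct indexes. Then $V(U)\geq G\max_l|t_l|$ and $t_1=s_1$. For
$l\geq2$, write
\begin{equation}
\rho_j^{1/l}=x_l(1+Y_j),\qquad H_j=\ln\rho_j-\ln G ,
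\end{equation}
and note that $\sum_jY_j=0$.

We need two estimates of $Y_j$. With $h=\ln\kappa$ we have
$\|H_j\|\leq h\leq\mu$ in operator norm. The diagonal elements of $Y_j$
are $e^\tau-1$, where $|\tau|\leq h/l$ and $\tau$ differs from the
corresponding element of $H_j/l$ by a constant. Both $Y_j$ and $H_j$
are traceless. The elements of $Y_j-H_j/l$ are therefore the numbers
$e^\tau-1-\tau\in[0,e^{h/l}-1-h/l]$ minus their mean. Since
$l(e^{h/l}-1)$ and $l^2(e^{h/l}-1-h/l)$ decrease with $l$, evaluating
them at $l=2$ gives
\begin{equation}
\|lY_j\|\leq\mu,\qquad \|lY_j-H_j\|\leq2\mu/l .
\label{eq:Y}
\end{equation}

Expand $t_l$ in powers of the $Y$'s. The zeroth order term is $s_l$ and
the first order term vanishes. At second order, the mean of
$Y_j\otimes Y_{j'}$ over $j\neq j'$ is
$-\sum_jY_j\otimes Y_j/[N(N-1)]$. There are $l-m$ pairs of positions at
distance $m$, and the trace is symmetric under $m\leftrightarrow l-m$.
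The second order term is thus
\begin{equation}
-\frac{l}{2N(N-1)}\sum_{m=1}^{l-1}\sum_j\Tr\big(Y_jU^mY_jU^{l-m}\big).
\end{equation}
By Eq.~(\ref{eq:Y}), replacing $lY_j$ by $H_j$ changes this term by at
most $2\mu^2/l$. We obtain
\begin{equation}
t_l=s_l-\frac{\phi_l}{2(N-1)}+\Delta_l+E_l ,
\label{eq:expand}
\end{equation}
where $|\Delta_l|\leq2\mu^2/l$, $E_l$ contains all terms of third and
higher order, and
\begin{eqnarray}
\phi_l&=&\frac1l\sum_{m=1}^{l-1}A_{m,l-m}, \nonumber\\
A_{m,n}&=&\frac1N\sum_j\Tr\big(H_jU^mH_jU^n\big).
\end{eqnarray}
We set $\phi_1=\Delta_1=E_1=0$.

To bound $E_l$, note that the indicator of distinctness of
$j_1,\ldots,j_k$ is
$\sum_{\sigma}\text{sgn}(\sigma)\prod_i\delta_{j_ij_{\sigma(i)}}$,
summed over the permutations $\sigma$ of $k$ objects. A permutation
with a fixed point contributes zero, because $\sum_jY_j=0$. Any other
permutation, with $c$ cycles, leaves $N^c$ traces of modulus at most
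$N(\mu/l)^k$. Let $d_k$ be the sum of $N^c$ over these permutations.
There are $\binom lk$ choices of positions, and
\begin{equation}
\binom lk\frac{(N-k)!}{N!}\leq\frac{(l/N)^k}{k!} .
\end{equation}
The term of order $k$ is therefore at most $Nd_ku^k/k!$ in modulus,
where $u=\mu/N$. The cycle generating function is
$\sum_kd_ku^k/k!=e^\zeta$ with $\zeta=N\sum_{n\geq2}u^n/n$. The
assumption $\epsilon<1/4$ gives $\mu^2<\sqrt N/5$, $u<0.4/\sqrt N$, and
$\zeta\leq\mu^2/[2N(1-u)]<1$. Hence
\begin{eqnarray}
|E_l|&\leq&N\big(e^\zeta-1-Nu^2/2\big) \nonumber\\
&\leq&\frac{\mu^2u}{3(1-u)}+N\zeta^2
\leq\frac{0.3\,\mu^2}{\sqrt N}\leq\frac\epsilon4 .
\label{eq:E}
\end{eqnarray}

The second order term in Eq.~(\ref{eq:expand}) need not be small for an
individual $l$, but it is small on average. We show this with the
Fej\'er kernel and the majorant principle, both standard in the theory
of exponential sums \cite{montgomery94}. Put $\omega_n=1-|n|/(N+1)$ and
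$\|y\|_\omega^2=\sum_{l=1}^N\omega_l|y_l|^2$, where
$\sum_{l=1}^N\omega_l=N/2$. The kernel
${\cal F}(\theta)=\sum_{|n|\leq N}\omega_ne^{in\theta}$ is nonnegative
and ${\cal F}(0)=N+1$. If $e^{i\theta_p}$ are the eigenvalues of $U$,
then
\begin{equation}
N^2+2\|s\|_\omega^2=\sum_{p,q}{\cal F}(\theta_p-\theta_q)\geq N(N+1),
\label{eq:fejer}
\end{equation}
so that $\|s\|_\omega^2\geq N/2$. For fixed $m$, evaluating the trace
in the eigenbasis of $U$ gives $A_{m,n}=\sum_pc_pe^{in\theta_p}$ with
$|c_p|\leq\mu^2$. Positivity of ${\cal F}$ and Eq.~(\ref{eq:fejer})
yield
\begin{eqnarray}
\sum_{n=1}^N\omega_n|A_{m,n}|^2&\leq&
\sum_{p,q}c_pc_q^*{\cal F}(\theta_p-\theta_q) \nonumber\\
&\leq&(2N+2)\mu^4\|s\|_\omega^2 .
\end{eqnarray}
The Cauchy-Schwarz inequality gives
$|\phi_l|^2\leq\sum_{m<l}|A_{m,l-m}|^2/m$. Since
$\omega_l\leq\omega_{l-m}$, it follows that
\begin{equation}
\|\phi\|_\omega^2\leq(1+\ln N)(2N+2)\mu^4\|s\|_\omega^2 .
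\end{equation}
For $N\geq2$, the three corrections in Eq.~(\ref{eq:expand}) thus obey
\begin{eqnarray}
\frac{\|\phi\|_\omega}{2(N-1)}&\leq&\sqrt3\,\epsilon\,\|s\|_\omega ,
\nonumber\\
\|\Delta\|_\omega&\leq&2\mu^2\sqrt{\pi^2/6-1}
\leq2\epsilon\,\|s\|_\omega , \nonumber\\
\|E\|_\omega&\leq&\tfrac14\epsilon\,\|s\|_\omega .
\end{eqnarray}
As $\sqrt3+2+\frac14<4$, we find
$\|t\|_\omega\geq(1-4\epsilon)\sqrt{N/2}$. Some $|t_l|$ is therefore at
least $1-4\epsilon$, which proves (C).

Finally, consider how these traces can be observed. The purification
schemes of \cite{filipp03a,filipp03b} reach the second order. For
arbitrary order one may adapt the filtering interferometer of
\cite{kult07}, replacing its projectors by partial attenuators. A
particle with internal state $1/N$ enters a Mach-Zehnder
interferometer. One arm carries a variable phase $\chi$. In the other,
$U$ alternates with filters of amplitude transmission
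$D_i=(\rho_{\pi_i}/\lambda_{\max})^{1/l}\leq1$, so that this arm
applies $K=UD_0\cdots UD_{l-1}$. The detection probability is
\begin{equation}
{\cal I}=\frac14+\frac{\Tr(KK^\dagger)}{4N}
+\frac{|T|}{2N\lambda_{\max}}\cos(\chi-\arg T).
\end{equation}
The shift of the fringes is the geometric phase, and their contrast is
at least $|T|/(N\lambda_{\max})$. By (C), for every evolution some
setting from the cyclic set has contrast at least
$(1-4\epsilon)/(\kappa N)$.

In conclusion, the off-diagonal phases of nondegenerate mixed states
have no common nodal point in any dimension. The lowest order that
exists is the girth of the evolution operator, and it never lies
strictly between $N/2$ and $N$. A single cyclic set determines the
evolution operator up to gauge at all but finitely many temperatures.
For bounded eigenvalue ratios it guarantees a visibility of order
$1/N$, where pure states may offer only an exponentially small one. We
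have not decided whether a fixed cyclic set can have a common node at
an exceptional temperature with $\epsilon\geq1/4$. If it can, (A)
provides other quasi-orthogonal states whose phase is defined there.

\begin{thebibliography}{99}
\bibitem{berry84} M. V. Berry, Proc. R. Soc. London A {\bf 392}, 45
(1984).
\bibitem{aharonov87} Y. Aharonov and J. Anandan, Phys. Rev. Lett.
{\bf 58}, 1593 (1987).
\bibitem{samuel88} J. Samuel and R. Bhandari, Phys. Rev. Lett.
{\bf 60}, 2339 (1988).
\bibitem{manini00} N. Manini and F. Pistolesi, Phys. Rev. Lett.
{\bf 85}, 3067 (2000).
\bibitem{mukunda02} N. Mukunda, Arvind, S. Chaturvedi, and R. Simon,
Phys. Rev. A {\bf 65}, 012102 (2002).
\bibitem{hasegawa01} Y. Hasegawa {\it et al.}, Phys. Rev. Lett.
{\bf 87}, 070401 (2001).
\bibitem{uhlmann86} A. Uhlmann, Rep. Math. Phys. {\bf 24}, 229 (1986).
\bibitem{sjoqvist00} E. Sj\"oqvist {\it et al.}, Phys. Rev. Lett.
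{\bf 85}, 2845 (2000).
\bibitem{filipp03a} S. Filipp and E. Sj\"oqvist, Phys. Rev. Lett.
{\bf 90}, 050403 (2003); quant-ph/0209087.
\bibitem{filipp03b} S. Filipp and E. Sj\"oqvist, Phys. Rev. A {\bf 68},
042112 (2003); quant-ph/0307012.
\bibitem{tong05} D. M. Tong, E. Sj\"oqvist, S. Filipp, L. C. Kwek, and
C. H. Oh, Phys. Rev. A {\bf 71}, 032106 (2005); quant-ph/0405048.
\bibitem{kult07} D. Kult, J. {\AA}berg, and E. Sj\"oqvist, EPL
{\bf 78}, 60004 (2007); quant-ph/0612164.
\bibitem{andersson13} O. Andersson and H. Heydari, New J. Phys.
{\bf 15}, 053006 (2013); arXiv:1302.1838.
\bibitem{horn13} R. A. Horn and C. R. Johnson, {\it Matrix Analysis},
2nd ed. (Cambridge University Press, 2013).
\bibitem{engel73} G. M. Engel and H. Schneider, Linear Algebra Appl.
{\bf 7}, 301 (1973).
\bibitem{turan84} P. Tur\'an, {\it On a New Method of Analysis and Its
Applications} (Wiley, 1984).
\bibitem{montgomery94} H. L. Montgomery, {\it Ten Lectures on the
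Interface between Analytic Number Theory and Harmonic Analysis}
(American Mathematical Society, 1994). For the use of Fej\'er kernels
in power sum problems, see also J. Andersson, arXiv:0704.1879.
\end{thebibliography}
\end{document}
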